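\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of a.s.~LWP of the cubic NLS]
{A short proof of almost sure local well-posedness for the cubic nonlinear Schr\"odinger equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

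\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation on $\R^3$ with Wiener-randomized initial data. B\'enyi, Oh, and Pocovnicu proved almost sure local well-posedness in $H^s(\R^3)$, $s>\frac16$, using expansions whose length tends to infinity as $s\to\frac16$. We give a short proof of their theorem, with no expansion beyond the linear solution and no case-by-case analysis of frequency interactions. The main step is to dominate the random linear solution pointwise by its square function, so that the classical bilinear Strichartz estimate is needed only on unit cubes. A brief additional argument places the nonlinear part of the solution in $H^\sigma(\R^3)$ whenever $\sigma<3s$ and $\sigma\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation}

This note concerns the cubic nonlinear Schr\"odinger equation (NLS)
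\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=\N(u):=|u|^2u,\\
u|_{t=0}=u_0,
\end{cases}
\qquad (t,x)\in\R\times\R^3.
\end{equation}
The critical Sobolev exponent for \eqref{NLS} is $\frac12$. Local well-posedness in $H^s(\R^3)$ holds for $s\ge\frac12$ \cite{CW} and fails for $s<\frac12$ \cite{CCT}. Since the works of McKean \cite{McK}, Bourgain \cite{Bo96}, and Burq--Tzvetkov \cite{BT}, it has been understood that such a threshold can often be crossed when the data are random.

We use the Wiener randomization \cite{ZF,LM,BOP1}. Fix $\psi\in\mathcal S(\R^3)$, supported in $[-1,1]^3$, whose translates by $\Z^3$ sum to $1$. Let $\{g_n\}_{n\in\Z^3}$ be independent mean-zero complex random variables on $(\Omega,\mathcal F,P)$ satisfying
\begin{equation}\label{subg}
\E\big[e^{\kappa\cdot(\operatorname{Re}g_n,\operatorname{Im}g_n)}\big]\le e^{c|\kappa|^2},
\qquad \kappa\in\R^2,\ n\in\Z^3.
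\end{equation}
For $\phi\in H^s(\R^3)$, put
\[
\phi_n=\psi(D-n)\phi,\qquad \phi^\omega=\sum_{n\in\Z^3}g_n(\omega)\phi_n,\qquad z(t)=S(t)\phi^\omega,
\]
where $S(t)=e^{it\Delta}$. By a solution of \eqref{NLS} with $u_0=\phi^\omega$ we mean a solution of
\begin{equation}\label{Duh}
u=z+\I\N(u),\qquad\text{where}\quad \I F(t)=-i\int_0^tS(t-t')F(t')\,dt'.
\end{equation}

For $s>\frac14$, B\'enyi, Oh, and Pocovnicu \cite{BOP2} solved \eqref{Duh} almost surely in the class $z+X^{\frac12}([0,T])$. The spaces $X^\sigma([0,T])\subset C([0,T];H^\sigma)$ are recalled in Section~\ref{SEC:2}. To go lower, they introduced in \cite{BOP3} the terms
\begin{equation}\label{zeta}
\zeta_1=z,\qquad \zeta_3=\I\N(z),\qquad
\zeta_{2k+1}=\I\big(2|z|^2\zeta_{2k-1}+z^2\overline{\zeta_{2k-1}}\big),\quad k\ge2.
\end{equation}
Their main result is the following.

\begin{oldtheorem}[{\cite[Theorem 1.8]{BOP3}}]\label{THM:A}
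Let $\frac16<s<\frac12$ and $\phi\in H^s(\R^3)$. Let $k\ge1$ be determined by $\frac1{2\alpha_{k+1}}<s\le\frac1{2\alpha_k}$, where $\alpha_k=3-2^{2-k}$. Then, for almost every $\omega$, there is $T=T(\phi,\omega)>0$ such that \eqref{Duh} has exactly one solution in
\[
\zeta_1+\zeta_3+\dots+\zeta_{2k-1}+X^{\frac12}([0,T])\subset C([0,T];H^s(\R^3)).
\]
\end{oldtheorem}

They also obtained a smoother remainder for smoother data.

\begin{oldtheorem}[{\cite[Theorem 1.3]{BOP3}}]\label{THM:B}
Let $\frac12\le\sigma\le1$, $\frac25\sigma<s<\frac12$, and $\phi\in H^s(\R^3)$. Then, for almost every $\omega$, there is $T>0$ such that \eqref{Duh} has exactly one solution in $\zeta_1+\zeta_3+X^\sigma([0,T])$.
\end{oldtheorem}

The proofs in \cite{BOP3} combine an induction on $k$ with the analysis of nine types of cubic terms, most of which split further according to the sizes of four frequencies.

Two later works are closest to ours. Shen, Soffer, and Wu \cite{SSW} showed that the expansion can be avoided. For Gaussian $g_n$, they constructed solutions with $u-z\in C_tH^{\frac12}_x$ for $s\ge\frac16$, and with $u-z\in C_tH^1_x$ for $s>\frac13$. Their local theory uses the $U^p$--$V^p$ spaces and variants of the bilinear Strichartz estimate, including Candy's mixed-norm bilinear restriction estimates \cite{Candy}. Casteras, F\"oldes, and Uraltsev \cite{CFU} reached every $s>0$ with expansions of arbitrary order. Their framework consists of directional maximal and local smoothing norms, related to those of Dodson, L\"uhrmann, and Mendelson \cite{DLM}. See also \cite{PW} for a local theory in $L^p$-based spaces.

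\subsection{Main results}

Our aim is an elementary proof of Theorem~\ref{THM:A}. We prove it in the following form.

\begin{theorem}\label{THM:1}
Let $\frac16<s<\frac12$ and $\phi\in H^s(\R^3)$. For almost every $\omega$, the following hold.
\begin{itemize}
\item[(i)] There is $T=T(\phi,\omega)\in(0,1]$ such that \eqref{Duh} has exactly one solution in $z+X^{\frac12}([0,T])$.
\item[(ii)] We have $\zeta_{2k-1}\in X^{\frac12}([0,1])$ for every $k\ge2$.
\end{itemize}
\end{theorem}

By (ii), the class in Theorem~\ref{THM:A} equals $z+X^{\frac12}([0,T])$ for every $k$. Hence Theorem~\ref{THM:1} implies Theorem~\ref{THM:A}, uniqueness included. In the same way, the next statement implies Theorem~\ref{THM:B}, in a wider range.

\begin{theorem}\label{THM:2}
Let $\frac12\le\sigma\le1$ and $\frac13\sigma<s<\frac12$. Then Theorem~\ref{THM:1} holds with $X^\sigma$ in place of $X^{\frac12}$.
\end{theorem}

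The regularity thresholds in these statements are known from \cite{SSW,CFU}. We do not treat the endpoint $s=\frac16$ of \cite{SSW} or the range $s<\frac16$ of \cite{CFU}. What we contribute is the proof.

\subsection{Outline of the argument}

The proof rests on two pointwise inequalities.

The first concerns $z$. Up to a factor $N^\eps$ and a negligible error, the part of $z$ at frequency $N$ is bounded at every point $(t,x)$ by a deterministic square function of unit-scale pieces (Lemma~\ref{LEM:dom}). The classical bilinear estimate loses a factor equal to the radius of the smaller Fourier support. On a unit cube it therefore loses nothing, and the resulting bounds can be square-summed. Thus the high-frequency part of $z$ gains almost half a derivative when multiplied by \emph{any} low-frequency $L^2$-solution (Proposition~\ref{PROP:z}). The exceptional set does not depend on the second factor, which may then be taken to be the unknown.

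The second inequality concerns the nonlinearity:
\[
|\N(u)-\N(u_{\le4N})|\les|u_{>4N}|\,|u_{\le N}|^2+|u_{>N}|^3+|u_{>4N}|^3.
\]
It takes the place of the case-by-case analysis. For the contribution of $z$, the first term gains almost $s+\frac12$ derivatives and the other two gain almost $3s$. Both numbers exceed $\frac12$ when $s>\frac16$.

We can then run the fixed point argument for the forcing term $\N(u)$ in $L^1_tL^2_x$. The proof of Theorem~\ref{THM:1} needs no bilinear restriction theory, no directional or maximal estimates, and no $U^p$--$V^p$ duality. The atomic spaces appear only because the statement refers to them.

\begin{remark}
Several ingredients are borrowed. The bilinear estimate is Bourgain's \cite{Bo98}. Bernstein's inequality on unit cubes, combined with Khintchine's inequality, is the basic tool of \cite{LM,BOP1}. Discarding the event on which a random sum exceeds its standard deviation by a small power of the frequency is standard; see \cite{Bo96}. Moving the half derivative by a bilinear estimate, without duality, is also the strategy of \cite{SSW} at the $H^{\frac12}$ level. Improved bilinear estimates for a random and a deterministic solution were obtained in \cite{CFU} through directional norms. Contracting in a weaker metric goes back to Kato \cite{Kato}.
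\end{remark}

Section~\ref{SEC:2} collects the deterministic tools, and Section~\ref{SEC:3} treats the random linear solution. Theorems~\ref{THM:1} and~\ref{THM:2} are proved in Sections~\ref{SEC:4} and~\ref{SEC:5}, respectively.

\medskip
\noindent{\bf Notations:}
The letters $M,N$ denote dyadic numbers $\ge1$. Fix a smooth radial $\eta:\R^3\to[0,1]$, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le2\}$. We set
\[
f_{\le N}=\eta(D/N)f,\qquad f_{>N}=f-f_{\le N},
\]
as well as $\PP_1f=f_{\le1}$ and $\PP_Nf=f_{\le N}-f_{\le N/2}$ for $N\ge2$. These operators are uniformly bounded on $L^r$, $1\le r\le\infty$. We always assume $0<T\le1$, and write $L^q_TL^r_x=L^q([0,T];L^r(\R^3))$ and $L^q_{T,x}=L^q_TL^q_x$. Unless stated otherwise, implicit constants are independent of $T$, $\omega$, $\phi$, and the dyadic parameters.

\section{Strichartz estimates and function spaces}\label{SEC:2}

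\subsection{Linear and bilinear estimates}

We use the Strichartz estimates \cite{KT}:
\begin{align}
\|S(t)f\|_{L^q_tL^r_x}&\les\|f\|_{L^2},\qquad \tfrac2q+\tfrac3r=\tfrac32,\quad 2\le q\le\infty,\label{Str1}\\
\|\I F\|_{L^{10/3}_{T,x}}&\les\|F\|_{L^{10/7}_{T,x}}.\label{Str2}
\end{align}
Let $0\le\theta\le\frac14$ and take $\frac1q=\frac12-\theta$ in \eqref{Str1}. H\"older's inequality in $t$ and Bernstein's inequality in $x$ give
\begin{equation}\label{Str3}
\|S(t)\PP_Nf\|_{L^2_TL^\infty_x}\les T^\theta N^{\frac12+2\theta}\|\PP_Nf\|_{L^2}.
\end{equation}

Next is Bourgain's bilinear estimate, in a Galilean invariant form. We include the standard proof.

\begin{lemma}\label{LEM:bil}
Let $f,g\in L^2(\R^3)$. Suppose that the support of $\widehat f$ lies in a ball of radius $K$ and has distance at least $d>0$ from the support of $\widehat g$. Then
\[
\|S(t)f\cdot S(t)g\|_{L^2(\R\times\R^3)}\les Kd^{-\frac12}\|f\|_{L^2}\|g\|_{L^2}.
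\]
\end{lemma}

\begin{proof}
Up to a constant, the space-time Fourier transform of the product is
\[
\int\widehat f(\xi_1)\widehat g(\xi-\xi_1)\,d\nu_{\tau,\xi}(\xi_1),\qquad
d\nu_{\tau,\xi}=\delta\big(\tau+|\xi_1|^2+|\xi-\xi_1|^2\big)\,d\xi_1.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, it is enough to show that the support of the integrand has $\nu_{\tau,\xi}$-measure $O(K^2/d)$. Now $\nu_{\tau,\xi}$ is the surface measure of a sphere centered at $\xi/2$, divided by $2|\xi_1-(\xi-\xi_1)|$. This denominator is at least $2d$ on the support of the integrand. The portion of any sphere inside a ball of radius $K$ has area $O(K^2)$.
\end{proof}

We will repeatedly use the inequality
\begin{equation}\label{Mink}
|\I F(t,x)|\le\int_0^T\big|\big(S(t)[S(-t')F(t')]\big)(x)\big|\,dt',\qquad 0\le t\le T.
\end{equation}
By Minkowski's inequality, it transfers any (weighted) $L^q_TL^r_x$-bound for $S(t)f$ to $\I F$, with $\|F\|_{L^1_TL^2_x}$ in place of $\|f\|_{L^2}$.

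\subsection{Function spaces}

Let $1\le p<\infty$. For $w:\R\to L^2(\R^3)$, the $V^p$-norm is the supremum of $(\sum_j\|w(t_j)-w(t_{j-1})\|_{L^2}^p)^{1/p}$ over $-\infty<t_0<\dots<t_J\le\infty$, with the convention $w(\infty)=0$. The subspace $V^p_{\rm rc}$ consists of the right-continuous elements that tend to $0$ at $-\infty$. The space $U^p$ is the atomic space whose atoms are the step functions $\sum_j\mathbf 1_{[t_{j-1},t_j)}f_j$ with $\sum_j\|f_j\|_{L^2}^p=1$. The only facts we need are the embeddings \cite[Section 2]{HHK}
\begin{equation}\label{UV}
U^p\hookrightarrow V^p_{\rm rc}\hookrightarrow U^q,\qquad 1\le p<q<\infty.
\end{equation}
As in \cite{BOP3}, $X^\sigma(\R)$ is the closure of $C(\R;H^\sigma)\cap S(t)U^2$ for the norm
\[
\|v\|_{X^\sigma}=\Big(\sum_NN^{2\sigma}\|S(-t)\PP_Nv\|_{U^2}^2\Big)^{\frac12},
\]
and $X^\sigma([0,T])$ is the space of restrictions to $[0,T]$.

\begin{lemma}\label{LEM:X}
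\textup{(i)} We have $X^{\frac12}([0,T])\subset L^{10/3}_{T,x}\cap L^5_{T,x}$.

\noindent
\textup{(ii)} Let $F\in L^1_TL^2_x$, $1\le p<2$, and $\gamma>\sigma\ge0$. Suppose that
\begin{equation}\label{Vp}
\bigg(\sum_j\Big\|\int_{J_j}S(-t)\PP_NF(t)\,dt\Big\|_{L^2}^p\bigg)^{\frac1p}\le CN^{-\gamma}
\end{equation}
for all $N$ and all finite families of disjoint intervals $J_j\subset[0,T]$. Then $\I F\in X^\sigma([0,T])$. In particular, this holds if $\|\PP_NF\|_{L^1_TL^2_x}\le CN^{-\gamma}$ for all $N$.
\end{lemma}

\begin{proof}
(i) Let $v\in X^{\frac12}(\R)$. By \eqref{UV} and Plancherel's theorem, $\jb{\nabla}^{\frac12}S(-t)v$ lies in $V^2_{\rm rc}$, and hence in $U^q$ for all $q>2$. Applying \eqref{Str1} to each step of an atom, we get $\jb{\nabla}^{\frac12}v\in L^{10/3}_{t,x}\cap L^5_tL^{30/11}_x$. It remains to use the embedding $W^{\frac12,\frac{30}{11}}\subset L^5$.

(ii) Extend $F$ by zero. The function $S(-t)\PP_N\I F$ is continuous, vanishes for $t\le0$, and has $V^p$-norm $O(N^{-\gamma})$. By \eqref{UV}, so is its $U^2$-norm. Thus $\sum_N\PP_N\I F$ converges absolutely in $X^\sigma(\R)$.
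\end{proof}

\section{On the random linear solution}\label{SEC:3}

Fix $0<\rho<s<\frac12$ and put $\eps=s-\rho$. The dyadic piece $\PP_Nz$ is the finite sum $\sum_ng_nS(t)\PP_N\phi_n$. Its square function
\[
Z_N(t,x)=\Big(\sum_n|S(t)\PP_N\phi_n(x)|^2\Big)^{\frac12}
\]
is deterministic. Since the cubes $n+[-1,1]^3$ have bounded overlap, we have
\begin{equation}\label{orth}
\sum_n\|\PP_N\phi_n\|_{L^2}^2\les N^{-2s}\|\phi\|_{H^s}^2.
\end{equation}
Minkowski's inequality and Bernstein's inequality on each cube then give
\begin{equation}\label{ZN}
\sup_t\|Z_N(t)\|_{L^r_x}\les N^{-s}\|\phi\|_{H^s},\qquad 2\le r\le\infty.
\end{equation}
Our only probabilistic tool is Khintchine's inequality \cite[Lemma 3.1]{BT}: under \eqref{subg},
\begin{equation}\label{Kh}
\Big\|\sum_nc_ng_n\Big\|_{L^p(\Omega)}\les\sqrt p\,\Big(\sum_n|c_n|^2\Big)^{\frac12},\qquad 2\le p<\infty.
\end{equation}

\begin{lemma}\label{LEM:dom}
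Let $e_N=\max(|\PP_Nz|-N^\eps Z_N,\,0)$, so that
\begin{equation}\label{dom}
|\PP_Nz|\le N^\eps Z_N+e_N
\end{equation}
at every point. Then the following quantity is almost surely finite:
\[
R=1+\|\phi\|_{H^s}+\|\phi^\omega\|_{H^s}+\sum_NN^2\|e_N\|_{L^4([0,1]\times\R^3)}.
\]
\end{lemma}

\begin{proof}
Let $m=3/\eps$ and fix $(t,x)$. If $Z_N(t,x)=0$, then $e_N(t,x)=0$. Otherwise,
\begin{equation}\label{exc}
e_N\le|\PP_Nz|\Big(\frac{|\PP_Nz|}{N^\eps Z_N}\Big)^m=N^{-3}Z_N^{-m}|\PP_Nz|^{m+1}.
\end{equation}
In both cases, \eqref{Kh} yields $\E[e_N^4]\les N^{-12}Z_N^4$. Integrating in $(t,x)$ and using \eqref{ZN}, we find $\E\|e_N\|_{L^4([0,1]\times\R^3)}\les N^{-3}\|\phi\|_{H^s}$. Moreover, \eqref{Kh} applied on the Fourier side gives $\E\|\phi^\omega\|_{H^s}^2\les\|\phi\|_{H^s}^2$. Hence $\E[R]<\infty$.
\end{proof}

From now on we fix $\omega$ with $R<\infty$, and the argument is deterministic.

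\begin{proposition}\label{PROP:z}
For all $N$ and all $f\in L^2(\R^3)$, we have
\begin{align}
\|\PP_Nz\|_{L^\infty_TL^2_x}+\|\PP_Nz\|_{L^4_TL^\infty_x}&\les RN^{-\rho},\label{z1}\\
\|z_{>4N}\,S(t)f_{\le N}\|_{L^2_{T,x}}&\les RN^{-\frac12-\rho}\|f\|_{L^2}.\label{z2}
\end{align}
\end{proposition}

\begin{proof}
The first norm in \eqref{z1} is controlled by $N^{-s}\|\phi^\omega\|_{H^s}$. For the second, write $\PP_Nz=k_N*\PP_Nz$, where $k_N$ is the kernel of $\eta(D/2N)$. We have $\|k_N\|_{L^1}\les1$ and $\|k_N\|_{L^{4/3}}\les N^{3/4}$. Hence, by \eqref{dom} and \eqref{ZN},
\[
\|\PP_Nz\|_{L^4_TL^\infty_x}\les N^\eps\|Z_N\|_{L^\infty_{T,x}}+N^{\frac34}\|e_N\|_{L^4_{T,x}}\les RN^{-\rho}.
\]

We turn to \eqref{z2}. Let $M\ge8N$. The Fourier support of $\PP_M\phi_n$ lies in a ball of radius $2$, at distance at least $M/4$ from that of $f_{\le N}$. Lemma~\ref{LEM:bil} and \eqref{orth} give
\[
\|Z_M\,S(t)f_{\le N}\|_{L^2_{T,x}}^2
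=\sum_n\|S(t)\PP_M\phi_n\cdot S(t)f_{\le N}\|_{L^2_{T,x}}^2
\les R^2M^{-1-2s}\|f\|_{L^2}^2.
\]
By the inequalities of H\"older and Bernstein,
\[
\|e_M\,S(t)f_{\le N}\|_{L^2_{T,x}}\le\|e_M\|_{L^4_{T,x}}\|S(t)f_{\le N}\|_{L^4_{T,x}}\les RM^{-2}N^{\frac34}\|f\|_{L^2}.
\]
In view of \eqref{dom}, these bounds imply $\|\PP_Mz\cdot S(t)f_{\le N}\|_{L^2_{T,x}}\les RM^{-\frac12-\rho}\|f\|_{L^2}$. Summing over $M\ge8N$ proves \eqref{z2}.
\end{proof}

\section{Proof of Theorem \ref{THM:1}}\label{SEC:4}

Choose $\rho\in(\frac16,s)$ and set
\[
\beta=\min\big(3\rho,\rho+\tfrac12\big)\in\big(\tfrac12,1\big),\qquad \theta=\tfrac14\big(\beta-\tfrac12\big)\in\big(0,\tfrac18\big).
\]
Let $B_T$ be the space of functions $F$ on $[0,T]\times\R^3$ for which
\[
\|F\|_{B_T}=\|F\|_{L^1_TL^2_x}+\sup_NN^\beta\|F_{>N}\|_{L^1_TL^2_x}<\infty.
\]
Since $\|\PP_NF\|_{L^1_TL^2_x}\les N^{-\beta}\|F\|_{B_T}$, Lemma~\ref{LEM:X}\,(ii) shows that $\I$ maps $B_T$ into $X^{\frac12}([0,T])$.

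\begin{proposition}\label{PROP:NL}
For all $F\in B_T$, we have
\[
\|\N(z+\I F)\|_{B_T}\les T^\theta\big(R+\|F\|_{B_T}\big)^3.
\]
\end{proposition}

\begin{proof}
Write $v=\I F$, $u=z+v$, and $A=R+\|F\|_{B_T}$. Summing \eqref{z1} and \eqref{Str3} over dyadic frequencies, and using \eqref{Mink} and $\frac12+2\theta<\beta$, we obtain
\begin{equation}\label{lin}
\begin{gathered}
\|u\|_{L^\infty_TL^2_x}\les A,\qquad
\|v_{>N}\|_{L^\infty_TL^2_x}\le N^{-\beta}A,\\
\|z\|_{L^2_TL^\infty_x}+\|v\|_{L^2_TL^\infty_x}\les T^\theta A.
\end{gathered}
\end{equation}
In particular, $\|\N(u)\|_{L^1_TL^2_x}\le\|u\|_{L^\infty_TL^2_x}\|u\|_{L^2_TL^\infty_x}^2\les T^\theta A^3$.

It remains to bound $\N(u)_{>32N}$ for $N\ge1$. The Fourier transform of $\N(u_{\le4N})$ is supported in $\{|\xi|\le24N\}$, so it is enough to show that
\begin{equation}\label{goal}
\|\N(u)-\N(u_{\le4N})\|_{L^1_TL^2_x}\les T^\theta N^{-\beta}A^3.
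\end{equation}
Apply the inequality $|\N(u)-\N(u-h)|\les|h||u|^2+|h|^3$ with $h=u_{>4N}$. Since $|u|^2\le2|u_{\le N}|^2+2|u_{>N}|^2$ and $|h||u_{>N}|^2\le|h|^3+|u_{>N}|^3$, we get
\begin{equation}\label{ptw}
|\N(u)-\N(u_{\le4N})|\les|u_{>4N}|\,|u_{\le N}|^2+|u_{>N}|^3+|u_{>4N}|^3.
\end{equation}

The two cubes are handled by H\"older's inequality. By \eqref{z1} and \eqref{lin},
\begin{align*}
\big\||u_{>N}|^3\big\|_{L^1_TL^2_x}
&\les\|z_{>N}\|_{L^\infty_TL^2_x}\|z_{>N}\|_{L^2_TL^\infty_x}^2+\|v_{>N}\|_{L^\infty_TL^2_x}\|v\|_{L^2_TL^\infty_x}^2\\
&\les T^\theta\big(N^{-3\rho}+N^{-\beta}\big)A^3,
\end{align*}
and the same holds with $4N$ in place of $N$.

For the first term in \eqref{ptw}, recall that $u=S(t)\phi^\omega+\I F$. By \eqref{z2}, \eqref{Mink}, and \eqref{lin},
\begin{equation}\label{hilo}
\begin{split}
\|u_{>4N}u_{\le N}\|_{L^2_{T,x}}
&\le\|z_{>4N}u_{\le N}\|_{L^2_{T,x}}+\|v_{>4N}\|_{L^\infty_TL^2_x}\|u_{\le N}\|_{L^2_TL^\infty_x}\\
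&\les\big(N^{-\frac12-\rho}+N^{-\beta}\big)A^2.
\end{split}
\end{equation}
The remaining factor satisfies $\|u_{\le N}\|_{L^2_TL^\infty_x}\les T^\theta A$. By the choice of $\beta$, these bounds prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}]
\emph{Existence.} The ball $\{\|F\|_{B_T}\le R\}$ is closed in $L^1_TL^2_x$, and hence complete for the $L^1_TL^2_x$-distance. Let $\Gamma F=\N(z+\I F)$. For $F,G$ in the ball, Proposition~\ref{PROP:NL} and \eqref{lin} give
\begin{align*}
\|\Gamma F\|_{B_T}&\les T^\theta R^3,\\
\|\Gamma F-\Gamma G\|_{L^1_TL^2_x}
&\les\big(\|z+\I F\|_{L^2_TL^\infty_x}^2+\|z+\I G\|_{L^2_TL^\infty_x}^2\big)\|\I(F-G)\|_{L^\infty_TL^2_x}\\
&\les T^\theta R^2\|F-G\|_{L^1_TL^2_x}.
\end{align*}
Define $T$ by $T^\theta R^2=c_0$, with $c_0>0$ a small constant. Then $\Gamma$ is a contraction of the ball. If $F$ is its fixed point, then $u=z+\I F$ solves \eqref{Duh} and lies in $z+X^{\frac12}([0,T])$.

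\smallskip
\emph{Uniqueness.} By \eqref{z1}, we have $z\in L^\infty_TL^2_x\cap L^4_TL^\infty_x\subset L^{10/3}_{T,x}\cap L^5_{T,x}$. By Lemma~\ref{LEM:X}\,(i), any two solutions $u,\widetilde u\in z+X^{\frac12}([0,T])$ belong to the latter space. Suppose that they agree on $[0,t_0]$, and let $J=[t_0,t_1]$. Then \eqref{Str2} and H\"older's inequality give
\[
\|u-\widetilde u\|_{L^{10/3}(J\times\R^3)}
\les\big(\|u\|_{L^5(J\times\R^3)}^2+\|\widetilde u\|_{L^5(J\times\R^3)}^2\big)\|u-\widetilde u\|_{L^{10/3}(J\times\R^3)}.
\]
Split $[0,T]$ into finitely many intervals on which both $L^5$-norms are small. Going through them in order, we conclude that $u=\widetilde u$.

\smallskip
\emph{The higher order terms.} We show by induction that $\zeta_{2k-1}\in\I(B_1)$ for $k\ge2$. For $k=2$, this is Proposition~\ref{PROP:NL} with $F=0$ and $T=1$. Suppose that $\zeta=\zeta_{2k-1}\in\I(B_1)$. By the same proposition, the cubic polynomial
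\[
\R\ni\lambda\longmapsto\N(z+\lambda\zeta)
\]
takes its values in $B_1$. Its coefficients are linear combinations of its values at four points, so they lie in $B_1$ as well. The coefficient of $\lambda$ is $2|z|^2\zeta+z^2\overline\zeta$. By \eqref{zeta}, we get $\zeta_{2k+1}\in\I(B_1)\subset X^{\frac12}([0,1])$.
\end{proof}

\begin{remark}
The argument also gives the bound on the existence time mentioned in \cite[Remark 1.1]{BOP3}. For $p\ge4$, we obtain from \eqref{Kh}, \eqref{exc}, and Minkowski's inequality that $\|R\|_{L^p(\Omega)}\les p^{(m+1)/2}(1+\|\phi\|_{H^s})$. Recall that $T=(c_0R^{-2})^{1/\theta}$. Chebyshev's inequality, optimized in $p$, then gives
\[
P\big(T(\phi,\omega)<\tau\big)\le C\exp(-c_1\tau^{-c_2}),\qquad 0<\tau\le1,
\]
with $c_1=c_1(\|\phi\|_{H^s})>0$ and $c_2>0$.
\end{remark}

\section{Proof of Theorem \ref{THM:2}}\label{SEC:5}

Let $\frac12\le\sigma\le1$, and carry out Section~\ref{SEC:4} with $\rho\in(\frac13\sigma,s)$. No new fixed point argument is needed, only the following gain of regularity.

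\begin{proposition}\label{PROP:sm}
If $F\in B_T$ and $u=z+\I F$, then $\I\N(u)\in X^\sigma([0,T])$.
\end{proposition}

\begin{proof}
If $\rho\le\frac14$, then $\beta=3\rho>\sigma$, and the claim follows from Proposition~\ref{PROP:NL} and Lemma~\ref{LEM:X}\,(ii). Assume that $\rho>\frac14$, so that $\beta=\rho+\frac12$. In this proof, constants may depend on $R$ and $\|F\|_{B_T}$.

By \eqref{z1}, \eqref{Mink}, and \eqref{Str3} with $\theta=0$, we have
\begin{equation}\label{tail}
\|u_{>N}\|_{L^\infty_TL^2_x}+\|u_{>N}\|_{L^2_TL^\infty_x}\les N^{-\rho},
\qquad\text{and so}\qquad
\big\||u_{>N}|^3\big\|_{L^1_TL^2_x}\les N^{-3\rho}.
\end{equation}
To improve the bound on the first term in \eqref{ptw}, we test it against $w=S(t)\PP_{64N}f$, where $\|f\|_{L^2}=1$. Take a dyadic $K$ with $K\le N^{\frac12}<2K$, and write
\[
u_{\le N}=\sum_{M\le K}\PP_Mu+(u_{>K}-u_{>N}).
\]
We apply Lemma~\ref{LEM:bil} and \eqref{Mink} to the sum, and \eqref{tail} to the rest. This gives
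\begin{equation}\label{test}
\|w\,u_{\le N}\|_{L^2_{T,x}}\les\sum_{M\le K}N^{-\frac12}M^{1-\rho}+K^{-\rho}\les N^{-\frac\rho2}.
\end{equation}

For an interval $J\subset[0,T]$, put $a(J)=\|\int_JS(-t)\PP_{64N}\N(u)\,dt\|_{L^2}$. Since $\PP_{64N}\N(u_{\le4N})=0$, it follows from \eqref{ptw} and \eqref{test} that
\begin{align*}
a(J)&=\sup_{\|f\|_{L^2}=1}\Big|\int_J\int_{\R^3}\big(\N(u)-\N(u_{\le4N})\big)\overline w\,dx\,dt\Big|\\
&\les N^{-\frac\rho2}\|u_{>4N}u_{\le N}\|_{L^2(J\times\R^3)}+\big\||u_{>N}|^3+|u_{>4N}|^3\big\|_{L^1(J;L^2)}.
\end{align*}
Let $J_j$ be disjoint intervals. By \eqref{hilo} and \eqref{tail},
\[
\Big(\sum_ja(J_j)^2\Big)^{\frac12}\les N^{-\frac{1+3\rho}2}+N^{-3\rho},
\qquad\text{while}\qquad
\sum_ja(J_j)\le\|\N(u)\|_{L^1_TL^2_x}\les1.
\]
Both $3\rho$ and $\frac{1+3\rho}2$ exceed $\sigma$, because $3\rho>\sigma$ and $\sigma\le1$. Interpolating between the two bounds by H\"older's inequality, we obtain \eqref{Vp} for $\N(u)$ at all frequencies $\ge64$, with some $p<2$ close to $2$ and some $\gamma>\sigma$. At the finitely many lower frequencies, \eqref{Vp} follows from $\N(u)\in L^1_TL^2_x$. Lemma~\ref{LEM:X}\,(ii) completes the proof.
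\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
The solution built in Section~\ref{SEC:4} has the form $u=z+\I F$ with $F\in B_T$. Thus $u-z=\I\N(u)\in X^\sigma([0,T])$ by Proposition~\ref{PROP:sm}. Uniqueness has already been shown in the larger class $z+X^{\frac12}([0,T])$. Finally, we saw that each $\zeta_{2k-1}$, $k\ge2$, is a linear combination of functions $\I\N(z+\I G)$ with $G\in B_1$. It therefore belongs to $X^\sigma([0,1])$.
\end{proof}

\end{document}
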